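\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\let\mod=\undefined
\DeclareMathOperator{\mod}{mod} \DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\ind}{ind} \DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom} \DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad} \DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id} \DeclareMathOperator{\Tr}{Tr}
\newcommand{\cC}{\mathcal{C}} \newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}} \newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}} \newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}} \newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}} \newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Short chains beyond tilted algebras]{Quasitilted algebras, generalized double tilted algebras and short chains of modules}
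\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that an artin algebra is quasitilted if and only if it has a sincere module, not necessarily finitely generated, which is not the middle of a short chain. We also prove that an indecomposable artin algebra is generalized double tilted if and only if it has a tilting module which is the middle of only finitely many short chains. The second result follows from a criterion for faithful modules which extends a theorem of Skowyrski on cycle-finite algebras.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $A$ is a basic artin algebra over a commutative artin ring $R$. We write $\Mod A$ for the category of all right $A$-modules, $\mod A$ for the finitely generated ones, and $\ind A$ for the indecomposable modules in $\mod A$, taken up to isomorphism. As usual, $D$ is the standard duality, $\tau=D\Tr$ the Auslander-Reiten translation, $\Gamma_A$ the Auslander-Reiten quiver, and $[X]$ the class of $X$ in the Grothendieck group $K_0(A)$. Tilting modules are finitely generated and of projective dimension at most one. A cycle of nonzero nonisomorphisms in $\ind A$ is \emph{infinite} if one of its maps lies in the infinite radical $\rad^\infty$ of $\mod A$. The algebra $A$ is \emph{cycle-finite} if there are no such cycles.

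A module $M$ in $\Mod A$ is \emph{sincere} if $\Hom_A(P,M)\neq0$ for every nonzero projective module $P$. It is the \emph{middle of a short chain} if there are nonzero maps $X\to M\to\tau X$ with $X$ in $\ind A$. We count short chains by the modules $X$. Answering a question from \cite{RSS}, Jaworska, Malicki and Skowro\'nski proved in \cite{JMS1} that $A$ is tilted if and only if some sincere module in $\mod A$ is not the middle of a short chain.

We extend this theorem in two directions. The first result removes the assumption that the module is finitely generated.

\begin{theorem}\label{thm1}
An artin algebra $A$ is quasitilted if and only if there is a sincere module in $\Mod A$ which is not the middle of a short chain.
\end{theorem}

The second result allows finitely many short chains. Following Reiten and Skowro\'nski \cite{RS}, an indecomposable algebra $A$ is \emph{generalized double tilted} if $\Gamma_A$ has a faithful generalized standard component in which only finitely many modules lie on oriented cycles. This class contains all indecomposable algebras which are tilted or of finite representation type, as well as wild algebras of arbitrarily large global dimension.

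\begin{theorem}\label{thm2}
For an indecomposable artin algebra $A$, the following statements are equivalent.
\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\item $A$ is generalized double tilted.
\item Some tilting $A$-module is the middle of only finitely many short chains.
\item Some faithful module $M$ in $\mod A$ is the middle of only finitely many short chains, and $[A]$ is a rational linear combination of the classes of the indecomposable direct summands of $M$.
\item Some faithful module $M$ in $\mod A$ is the middle of only finitely many short chains, and no infinite cycle passes through both a module $X$ with $\Hom_A(M,X)\neq0$ and a module $Y$ with $\Hom_A(Y,M)\neq0$.
\end{enumerate}
\end{theorem}

The closest earlier result is due to Skowyrski \cite{Sky}. He proved that a \emph{cycle-finite} algebra is generalized double tilted if and only if it has a faithful finitely generated module which is the middle of only finitely many short chains. For such algebras the last condition in (iv) is vacuous, so Theorem \ref{thm2} contains his theorem, and it applies to all artin algebras. The finitely generated modules lying on no short chain were classified in \cite{JMS2}, and another criterion for tilted algebras is given in \cite{L2}. Infinitely generated modules over canonical algebras are studied in \cite{RR}.

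We have not been able to decide whether the additional conditions in (iii) and (iv) can be omitted altogether. Our proof does restrict a possible counterexample $M$. There would have to be indecomposable modules $X$ of unbounded length, lying on infinite cycles, for which the lengths of $\Hom_A(X,M)$ and $\Hom_A(M,\tau X)$ stay bounded. This comes from Proposition \ref{bound}, which is the main new tool of the paper.

For background we refer to \cite{ASS}, \cite{ARS}, \cite{HRS}.

\section{Preliminaries}

In this section we fix notation, recall known facts, and prove three lemmas on paths starting at a faithful module.

We write $|V|$ for the length of an $R$-module $V$, and ``almost all'' means all but finitely many. For $X,Y$ in $\ind A$ we write $X\le Y$ if there is a path of nonzero maps in $\ind A$ from $X$ to $Y$, possibly of length zero. Then $X$ is a \emph{predecessor} of $Y$, and $Y$ is a \emph{successor} of $X$. We put $[X,Y]=\{Z\mid X\le Z\le Y\}$ and call $[X,X]$ the \emph{class} of $X$. A set $\cK\subseteq\ind A$ is \emph{convex} if it contains $[X,Y]$ for all $X,Y\in\cK$.

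Let $P_1\to P_0$ be a minimal projective presentation of $X$ in $\mod A$. For $N$ in $\Mod A$ there is an exact sequence
\begin{equation}\label{pres}
0\to\Hom_A(X,N)\to\Hom_A(P_0,N)\to\Hom_A(P_1,N)\to C\to0
\end{equation}
with $DC\cong\Hom_A(N,\tau X)$. We shall also use the following facts.

\begin{itemize}
\item[(F1)] $\Hom_A(N,\tau X)\ne0$ if and only if $\Ext^1_A(X,U)\neq0$ for some finitely generated factor module $U$ of $N$. This is \cite[Proposition 5.8]{AS2}, applied to the images of maps $N\to\tau X$. Dually, for $U$ in $\mod A$, we have $\Hom_A(\tau^{-1}U,X)\neq0$ if and only if $\Ext^1_A(Y,U)\neq0$ for some submodule $Y$ of $X$.

\item[(F2)] If $\cK$ is convex, then $\tau X\in\cK$ and $\tau^{-1}X\in\cK$ for almost all $X\in\cK$. Indeed, any $X,X'\in\cK$ with $\tau X\notin\cK$ satisfy $\Hom_A(X',\tau X)=0$. By \cite[Lemma 2]{S1}, the number of such $X$ is at most the rank of $K_0(A)$. The other statement is dual.

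\item[(F3)] A nonzero map $N\to Y_0$, with $Y_0$ in $\ind A$, can be prolonged by irreducible maps $Y_0\to Y_1\to\cdots$, keeping the composition nonzero, as long as no injective module is reached. By the Harada-Sai lemma, the lengths tend to infinity along any infinite chain of nonisomorphisms in $\ind A$ whose finite compositions are nonzero.

\item[(F4)] If no module on a path from $X$ to $Y$ is injective, and none of its maps factors through an injective module, then $\tau^{-1}X\le\tau^{-1}Y$.
\end{itemize}

Let $\cL_A$ consist of the modules in $\ind A$ all of whose predecessors have projective dimension at most one, and define $\cR_A$ dually. By \cite[Theorem II.1.14]{HRS}, $A$ is quasitilted if and only if $\cL_A$ contains all indecomposable projective modules, and if and only if $\cR_A$ contains all indecomposable injective modules. The next theorem collects results from \cite{AC2}, \cite{RS}, \cite{S3} and, for its last sentence, from \cite{ACT}.

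\begin{theorem}\label{laura}
Let $A$ be indecomposable.
\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\item Only finitely many modules in $\ind A$ lie on paths from an injective to a projective module if and only if $A$ is quasitilted or generalized double tilted. An algebra of both kinds is tilted.
\item Let $A$ be generalized double tilted but not quasitilted. Then $\cL_A\cap\cR_A$ is finite. Moreover, the direct sum of the indecomposable Ext-injective modules of $\add\cL_A$ and the indecomposable projective modules outside $\cL_A$ is a tilting module.
\end{enumerate}
\end{theorem}

For the rest of this section, $M$ is a faithful module in $\Mod A$. Then there are a monomorphism $A\to M^r$ and an epimorphism $M^s\to DA$, with $r$ and $s$ finite. We consider the following subsets of $\ind A$:
\begin{align*}
\cH^+&=\{X\mid\Hom_A(M,X)\ne0\}, & \cH^-&=\{X\mid\Hom_A(X,M)\ne0\},\\
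\cU&=\{X\mid\Hom_A(M,\tau X)\ne0\}, & \cE&=\cU\cap\cH^-.
\end{align*}
Thus $\cE$ indexes the short chains with middle $M$. Since $\pd X\geq2$ means that $\Hom_A(DA,\tau X)\neq0$, every such $X$ in $\ind A$ lies in $\cU$.

The proof of the first lemma adapts the minimal counterexample method of \cite[Section II.1]{HRS}.

\begin{lemma}\label{short}
Let $Z\in\cU$, $Z\le X$, and $\Hom_A(X,V)\neq0$ for some $V$ in $\Mod A$. Then there is $Z'\in\cU$ with $Z\le Z'$ and $\Hom_A(Z',V)\neq0$.
\end{lemma}

\begin{proof}
It suffices to treat the case $\Hom_A(Z,X)\ne0$. Indeed, this case shortens a longer path $Z\to X_1\to X_2\to\cdots$ when it is applied with $V=X_2$.

Suppose that no $Z'$ exists. Call a pair $(Y,X)$ in $\ind A$ admissible if $Y\in\cU$, $Z\le Y$, $\Hom_A(Y,X)\ne0$ and $\Hom_A(X,V)\ne0$. Choose an admissible pair with $|Y|+|X|$ minimal, and let $L$ be the image of a nonzero map $Y\to X$. Since $\Hom_A(Y,V)=0$, the module $X/L$ has an indecomposable direct summand $C$ with $\Hom_A(C,V)\neq0$. As $Z\le C$, we have $C\notin\cU$, and so $\pd C\le1$.

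Let $X'\subseteq X$ be the preimage of $C$. The sequence $0\to L\to X'\to C\to0$ does not split, because $X$ is indecomposable. Since $\pd C\le1$, it is the pushout along $Y\to L$ of a nonsplit sequence
\[0\to Y\to N\to C\to0.\]
Decompose $N$ into indecomposable summands. As $Y$ and $C$ are indecomposable, each summand receives a nonzero map from $Y$ and is not killed by $N\to C$. Hence it also maps nontrivially to $X$.

Some summand $N_1$ satisfies $\Hom_A(N_1,V)\neq0$. Further, $\Ext^1_A(N,-)\to\Ext^1_A(Y,-)$ is surjective, so by (F1) some summand $N_2$ lies in $\cU$. These summands are different, since otherwise we could take $Z'=N_2$. Thus $(Y,N_1)$ and $(N_2,X)$ are admissible, and
\[|N_1|+|N_2|\le|Y|+|C|<|Y|+|X|.\]
One of these two pairs contradicts the minimality.
\end{proof}

The idea of the next two lemmas goes back to the study of functors of finite length in \cite{AS1} and \cite{AC1}.

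\begin{lemma}\label{serre}
Let $\mathfrak S$ be a class of $R$-linear covariant functors $\mod A\to\mod R$ which is closed under subfunctors, quotients and extensions, and which contains $\Hom_A(DA,-)$. Assume that $F\tau^{-1}\in\mathfrak S$ whenever $F\in\mathfrak S$ vanishes on projective modules. Then
\[\cG=\{U\in\ind A\mid\Hom_A(U,-)\in\mathfrak S\}\]
is closed under predecessors in the quiver $\Gamma_A$.
\end{lemma}

\begin{proof}
Let $U\in\cG$ be nonprojective, and let $I$ be the injective envelope of $\tau U$. There is an exact sequence
\[\Hom_A(I,-)\to\Hom_A(\tau U,-)\to\underline{\Hom}_A(U,\tau^{-1}-)\to0,\]
so $\tau U\in\cG$. Hence the summands of the middle term of the almost split sequence ending at $U$ lie in $\cG$.

Let $U\in\cG$ be projective with top $S$. The functor $F=D\underline{\Hom}_A(-,S)$ is a subfunctor of $D\Hom_A(-,S)$, which is a quotient of $\Hom_A(U,-)$. Hence $\Ext^1_A(S,-)\cong F\tau^{-1}$ lies in $\mathfrak S$. The exact sequence
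\[\Hom_A(U,-)\to\Hom_A(\rad U,-)\to\Ext^1_A(S,-)\]
shows that the summands of $\rad U$ lie in $\cG$.
\end{proof}

\begin{lemma}\label{growth}
Let $M$ be finitely generated. Let $\cK$ be an infinite convex set in which every module has a predecessor in $\cK\cap(\cU\cup\cH^+)$. Then $\cK\cap\cU$ and $\cK\cap\cH^+$ are infinite.
\end{lemma}

\begin{proof}
By (F2), if one of the two sets is finite, then so is the other. Suppose that both are finite. By (F2) again, Lemma \ref{serre} applies to the functors vanishing on almost all modules of $\cK$. The resulting set $\cG$ contains the indecomposable summands of $M$ and of $DA$. By convexity, it also contains all successors of $\cK$ outside $\cK$.

We claim that $Y\in\cG$ whenever there is a nonzero map $U\to Y$ with $U\in\cG$, and $Y$ is injective or $\tau^{-1}Y$ is a successor of $\cK$. Prolong this map by a chain $Y=Y_0\to Y_1\to\cdots$ as in (F3). If the chain reaches an injective module, Lemma \ref{serre} gives $Y\in\cG$. Otherwise it contains infinitely many different modules, and all $\tau^{-1}Y_i$ are successors of $\cK$. Since $U\in\cG$, only finitely many $Y_i$ lie in $\cK$. By (F2), some $\tau^{-1}Y_i$ lies outside $\cK$, hence in $\cG$. The claim follows from Lemma \ref{serre}.

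For $Z\in\cK\cap\cU$, apply the claim three times along a path $M'\to\tau Z\to Y\to Z$, where $M'$ is a summand of $M$ and the last two maps are irreducible. This gives $\cK\cap\cU\subseteq\cG$. Therefore only finitely many modules of $\cK$ receive a nonzero map from $\cK\cap\cU$.

On the other hand, let $X\in\cK$ with $\tau X\in\cK$. We show that $X$ has a predecessor in $\cK\cap\cU$. By assumption, we need only consider the case where there is a path from $\cK\cap\cH^+$ to $\tau X$. Let $Y$ be the last module of this path lying in $\cH^+$. Since $M$ generates $DA$, (F4) applies to the rest of the path. Thus $\tau^{-1}Y\le X$ and $\tau^{-1}Y\in\cK\cap\cU$.

By Lemma \ref{short} with $V=X$, the module $X$ receives a nonzero map from $\cK\cap\cU$. By (F2) there are infinitely many such $X$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Assume that $A$ is quasitilted, so that $A\in\add\cL_A$. We iterate universal extensions, as in \cite{ET}. Put $M_0=A$. Given $M_i$, let $C_i$ be the direct sum of one copy of $X$ for each pair $(X,\eta)$ with $X\in\cL_A$ and $\eta\in\Ext^1_A(X,M_i)$. Let
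\[0\to M_i\to M_{i+1}\to C_i\to0\]
be the extension with components $\eta$. Then $\Ext^1_A(X,M_i)\to\Ext^1_A(X,M_{i+1})$ is zero for every $X\in\cL_A$. The union $M$ of the modules $M_i$ contains $A$, and so it is sincere.

Let $X\in\ind A$. Both $\Hom_A(X,-)$ and $\Ext^1_A(X,-)$ commute with direct limits. If $X\in\cL_A$, then $\pd X\le1$ and $\Ext^1_A(X,M)=0$, so $\Hom_A(M,\tau X)=0$ by \eqref{pres}. If $X\notin\cL_A$, then $X$ has no nonzero map to $A$ or to any $C_i$, so $\Hom_A(X,M)=0$. Thus $M$ is not the middle of a short chain.

Conversely, let $M$ in $\Mod A$ be sincere and not the middle of a short chain. We first check that $M$ is faithful, as in the finitely generated case \cite[Corollary 3.2]{RSS}. Otherwise there is a nonzero map $f\colon P_1\to P_0$ between indecomposable projective modules with $\Hom_A(f,M)=0$. Since $M$ is sincere, $f$ is not an isomorphism. Hence it is a minimal projective presentation of an indecomposable module $X$. By \eqref{pres} and sincerity, both $\Hom_A(X,M)$ and $\Hom_A(M,\tau X)$ are nonzero, a contradiction.

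Now $\cE$ is empty. By Lemma \ref{short} with $V=M$, there is no path from $\cU$ to $\cH^-$. Every indecomposable projective module lies in $\cH^-$, and every module in $\ind A$ of projective dimension at least two lies in $\cU$. Hence $A\in\add\cL_A$, and $A$ is quasitilted. \qed

\section{Proof of Theorem \ref{thm2}}

We prove three propositions and then deduce the theorem. In all three, $M$ is a faithful module in $\mod A$ for which $\cE$ is finite. These assumptions also hold for the $A^{\mathrm{op}}$-module $DM$, so the dual statements are available. We call a class \emph{linked} if it meets both $\cH^+$ and $\cH^-$. We denote by $\Omega=\Omega(M)$ the union of the sets $[M',M'']$, where $M'$ and $M''$ run through the indecomposable summands of $M$.

\begin{proposition}\label{bound}
Let $U$ be a successor of a module in $\cU$. Then $|\Hom_A(X,M)|$ is bounded on the set of $X\in\ind A$ with $\Hom_A(U,X)\ne0$ or $\Hom_A(U,\tau X)\ne0$.
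\end{proposition}

\begin{proof}
Put $h(X)=|\Hom_A(X,M)|$. Let $\cT$ consist of the modules $U$ in $\mod A$ such that $h$ is bounded on $\{X\in\ind A\mid\Hom_A(U,X)\neq0\}$. This is a torsion class.

\smallskip
\textbf{Step 1.} \emph{If $U\in\cT$, then $h$ is bounded on $\{X\in\ind A\mid\Hom_A(U,\tau X)\neq0\}$.}

We need only consider $X$ with $\Hom_A(U,X)=0$. By (F1) there is a nonsplit sequence $0\to U'\to N\to X\to0$, where $U'$ is an indecomposable factor module of $U$. Since $\Hom_A(U',X)=0$, the module $N$ is indecomposable. Now $h(X)\le h(N)$ and $\Hom_A(U,N)\ne0$, which gives the bound.

\smallskip
\textbf{Step 2.} \emph{Let $U\in\mod A$, and suppose that $h(Y)\le c$ for all $Y\in\ind A$ with $\Ext^1_A(Y,U)\neq0$. Then $\tau^{-1}U\in\cT$.}

Let $X\in\ind A$ with $\Hom_A(\tau^{-1}U,X)\neq0$. Consider chains of nonisomorphisms
\[Y_0\to Y_1\to\cdots\to Y_t=Y\]
between indecomposable submodules of $X$, together with an element $\xi\in\Ext^1_A(Y,U)$ whose pullback to $Y_0$ is nonzero. The maps need not be inclusions. By (F1) such a chain exists with $t=0$. By the Harada-Sai lemma we may choose one with $t$ maximal. Let $\delta\in\Ext^2_A(X/Y,U)$ be the image of $\xi$ under the connecting map.

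We claim that $\delta$ has nonzero restriction to every indecomposable direct summand $C$ of $X/Y$. Otherwise $\xi$ extends to the preimage $X'\subseteq X$ of $C$. The inclusion $Y\to X'$ does not split, because $X$ is indecomposable. So, in a decomposition $X'=\bigoplus X'_i$ into indecomposables, its components $g_i\colon Y\to X'_i$ are nonisomorphisms. We have $\xi=\sum g_i^*\xi_i$ with $\xi_i\in\Ext^1_A(X'_i,U)$, and some $g_i^*\xi_i$ has nonzero pullback to $Y_0$. This contradicts the maximality of $t$.

Consequently every indecomposable summand $C$ of $X/Y$ has $\pd C\geq2$ and lies in $\cU$. Thus $h(C)=0$ unless $C\in\cE$.

Suppose that $E^m$ is a summand of $X/Y$ for some $E\in\cE$, and let $\delta_1,\dots,\delta_m\in\Ext^2_A(E,U)$ be the corresponding components of $\delta$. If $m>|\Ext^2_A(E,U)|$, then $\delta_k=\sum_{i<k}r_i\delta_i$ for some $k$ and some $r_i\in R$. Then $\delta$ vanishes on the copy of $E$ embedded by $(-r_1,\dots,-r_{k-1},1,0,\dots,0)$, contrary to the claim. Therefore
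\[h(X)\le h(Y)+h(X/Y)\le c+\sum_{E\in\cE}|\Ext^2_A(E,U)|\,h(E),\]
and this bound does not depend on $X$.

\smallskip
By Steps 1 and 2, $\cT$ is closed under $\tau^{-1}$. Hence it is a splitting torsion class \cite[VI.1.7]{ASS}, and so it is closed under successors. Let $Z\in\cU$, and choose a factor module $U$ of $M$ with $\Ext^1_A(Z,U)\ne0$. Since $h$ is bounded on $\cU$, (F1) and Step 2 give $\tau^{-1}U\in\cT$. As $\Hom_A(\tau^{-1}U,Z)\neq0$, the module $Z$ and all its successors lie in $\cT$. Step 1 completes the proof.
\end{proof}

\begin{proposition}\label{tubes}
A linked class containing no infinite cycle is finite.
\end{proposition}

\begin{proof}
Suppose that such a class $\cK$ is infinite. Any two modules of $\cK$ lie on a common oriented cycle of $\Gamma_A$, so $\cK$ is an infinite cycle-finite cyclic component in the sense of \cite{MPS}. By \cite[Theorem 1.1]{MPS} and the description of cyclic coherent components in \cite{MS}, up to finitely many modules $\cK$ is obtained from finitely many stable tubes by inserting rays and corays.

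Explicitly, a cofinite part of $\cK$ is a disjoint union of finitely many \emph{cylinders}. A cylinder is given by integers $p,q\geq1$ and modules $X(i,j)$, for $(i,j)\in\mathbb Z^2$ with $pj-qi\geq0$. The only identifications are generated by $X(i+p,j+q)=X(i,j)$, and there are almost split sequences
\begin{equation}\label{mesh}
0\to X(i,j)\to X(i,j+1)\oplus X(i+1,j)\to X(i+1,j+1)\to0
\end{equation}
whenever all terms are defined. Fixing $i$ gives a \emph{ray}, and fixing $j$ gives a \emph{coray}. We call a cylinder \emph{positive} if almost all modules of one of its rays lie in $\cH^+$.

Suppose that a cylinder is not positive. Then
\begin{equation}\label{inj}
\Hom_A(M,g)\text{ is injective for every irreducible map }g\colon X(i,j)\to X(i+1,j).
\end{equation}
Indeed, by \eqref{mesh}, the kernel of $g$ is also the kernel of an irreducible map $X(i,j')\to X(i+1,j')$, for every $j'\geq j$.

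\smallskip
\textbf{Case 1.} \emph{The class $\cK$ contains an injective module, or some arrow of $\Gamma_A$ leaves $\cK$.} We show that every cylinder is positive.

Fix a cylinder which is not. Let $\mathfrak S$ be the class of functors $F$ with the following property: for each $j$ and all sufficiently negative $i$, the functor $F$ sends every irreducible map $X(i,j)\to X(i+1,j)$ to a bijection. It is enough to require injections, since the lengths $|F(X(i,j))|$ then stabilize as $i\to-\infty$. Hence $\mathfrak S$ is closed under subfunctors, quotients and extensions. By \eqref{inj} it contains $\Hom_A(M,-)$, and so it contains $\Hom_A(DA,-)$. Since $\tau^{-1}$ carries the irreducible maps of one coray to those of the next, Lemma \ref{serre} applies.

The resulting set $\cG$ contains the indecomposable injective modules and the successors of $\cK$ outside $\cK$. Therefore $\cK\subseteq\cG$. Take $X=X(i,j)$. By \cite{BS}, the sectional path along its ray gives nonzero maps from $X$ to $X(i,j+kq)=X(i-kp,j)$ for all $k\ge0$. Since $X\in\cG$, for large $k$ such a map factors through arbitrarily long segments of the coray. So it lies in $\rad^\infty$, and $\cK$ contains an infinite cycle, a contradiction.

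\smallskip
\textbf{Case 2.} \emph{The class $\cK$ contains no injective module, and no arrow leaves $\cK$.} We show that some cylinder is positive.

By (F3), there is an infinite path of irreducible maps in $\cK\cap\cH^+$ along which the lengths tend to infinity. It eventually stays in one cylinder. There $pj-qi$ tends to infinity along the path, and $j$ takes every sufficiently large value. If this cylinder were not positive, then \eqref{inj} and periodicity would show that all its modules lie in $\cH^+$. This is a contradiction.

\smallskip
Dually, call a cylinder \emph{negative} if almost all modules of one of its corays lie in $\cH^-$. In the dual of Case 1 every cylinder is negative, and in the dual of Case 2 some cylinder is. If Case 2 and its dual both hold, then $\cK$ is a regular component with an oriented cycle. It is then a stable tube \cite{L1}, \cite{Z}, and has only one cylinder.

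In all cases, some cylinder is both positive and negative. Then almost all modules of some ray lie in $\cU$, and almost all modules of some coray lie in $\cH^-$. A ray and a coray of one cylinder share infinitely many modules. So $\cE$ is infinite, a contradiction.
\end{proof}

\begin{proposition}\label{finite}
If every linked class is finite, then $\Omega$ is finite.
\end{proposition}

\begin{proof}
We use induction on the rank of $K_0(A)$, and may assume that $A$ is indecomposable. By Lemma \ref{growth}, an infinite class meets $\cH^+$ if and only if it meets $\cU$. So the hypothesis is equivalent to the finiteness of all classes which meet both $\cU$ and $\cH^-$.

\smallskip
\textbf{Step 1.} \emph{Each indecomposable projective module has only finitely many predecessors in $\Omega$. Each indecomposable injective module has only finitely many successors in $\Omega$.}

By duality it suffices to prove the first statement. Call a module \emph{remote} if it has infinitely many predecessors in $\Omega$, and suppose that there is a remote projective module $P$. By Lemma \ref{growth}, $P$ has infinitely many predecessors in $\cU$. By Lemma \ref{short} with $V=P$, each of them precedes a module of $\cU$ with a nonzero map to $P$, and such a module lies in $\cE$. As $\cE$ is finite, every remote projective module has a remote predecessor in $\cE$.

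Choose a remote $E\in\cE$ which is minimal for $\le$, and let $\cD$ be the set of predecessors of $E$ outside the finite class $[E,E]$. Then $\cD$ is closed under predecessors, it contains no remote projective module, and $\cD\cap\Omega$ is infinite.

Let $eA$ be the direct sum of the projective modules in $\cD$, and put $B=eAe$. Then $eA=B$, and $\mod B$ is identified with the category of modules $X$ in $\mod A$ with $X=Xe$. This category contains $\cD$. Minimal projective presentations of $B$-modules are the same over $B$ and over $A$. By \eqref{pres}, the sets $\cU$ and $\cH^-$ attached to the faithful $B$-module $Me$ are therefore $\cU\cap\ind B$ and $\cH^-\cap\ind B$. Thus $Me$ inherits all our hypotheses. Since $P\notin\cD$, induction shows that $\Omega(Me)$ is finite.

By Lemma \ref{growth}, applied to $\cD\cap\Omega$, the set $\cD\cap\cU$ is infinite. The union of the sets $[Z,E]$, for $Z\in\cD\cap\cU$, is thus an infinite convex set, and all its modules precede $E\in\cH^-$. By the dual of Lemma \ref{growth}, it contains infinitely many modules of $\cH^-$. Almost all of them lie in $\cD$. Each of these is reached from $\cU$ by a path in $\cD\subseteq\ind B$, and so lies in $\Omega(Me)$. This is a contradiction.

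\smallskip
\textbf{Step 2.} Suppose now that $\Omega$ is infinite, and choose indecomposable summands $U,V$ of $M$ with $[U,V]$ infinite. We study the modules $U_k=\tau^{-k}U$ and $V_k=\tau^kV$, for $k\geq0$.

Let $X,Y\in\Omega$ with $[X,Y]$ infinite. By (F2) and Step 1, for almost all $T\in[X,Y]$ the module $\tau T$ lies in $[X,Y]$ and has no injective predecessor. Then (F4) gives $\tau^{-1}X\le T$. Hence $[\tau^{-1}X,Y]$ is infinite, and dually $[X,\tau Y]$ is infinite.

It follows that all $U_k$ and $V_l$ are nonzero and lie in $\Omega$, and that all sets $[U_k,V_l]$ are infinite. It also follows that $[U,U_k]$ and $[V_l,V]$ are finite, since the linked classes $[U,U]$ and $[V,V]$ are finite. In particular, no $V_l$ precedes any $U_k$.

We claim that
\begin{equation}\label{dir}
U_{k+1}\not\le U_k\quad\text{and}\quad V_k\not\le V_{k+1}\qquad\text{for all }k\geq0.
\end{equation}
Suppose that $U_{k+1}\le U_k$. The class of $U_k$ is finite, and by Step 1 it has no injective predecessor. By (F4) it is closed under $\tau^{-1}$, hence under successors in $\Gamma_A$. This contradicts (F3). The second statement is dual.

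Thus the $U_k$ are pairwise different, and so are the $V_k$. By Step 1, for large $k$ they have no injective predecessor and no projective successor.

\smallskip
\textbf{Step 3.} Every path from an injective to a projective module lies in $\Omega$. By Step 1, only finitely many modules lie on such paths. By Step 2, $\cL_A\cap\cR_A$ is infinite. So $A$ is quasitilted, by Theorem \ref{laura}.

By \cite{HR} and \cite{LP}, the derived category $D^b(\mod A)$ is equivalent either to $D^b(\mod H)$, for a hereditary algebra $H$, or to the derived category of coherent sheaves on an exceptional curve of tubular or wild type. In the first case, let $\cC_j$ denote the transjective component formed by the preinjective $H$-modules shifted by $j-1$ and the preprojective $H$-modules shifted by $j$. In either case, every indecomposable object $Y$ outside the transjective components satisfies $\Hom(Y,\tau^aY)\neq0$ for some $a>0$. This is clear in tubes. It follows from \cite{Bae} for regular modules over wild algebras, and from the Riemann-Roch formula for vector bundles of wild type.

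For large $k$, the derived translation agrees with $\tau$ on $U_k$ and $V_k$, because these modules have projective dimension at most one and no nonzero maps to $A$. By \eqref{dir} they are transjective. So the first case occurs, with $H$ indecomposable and of infinite representation type. After a shift, $U_k$ is a preprojective $H$-module for all large $k$.

We use two standard facts on $H$. Almost all indecomposable preprojective modules are sincere. Each simple module is a composition factor of infinitely many terms of each of the sequences $(\tau^kX)_{k\ge0}$ and $(\tau^{-k}X)_{k\ge0}$, for any nonzero regular module $X$. In particular, an object of $\cC_1$, or a nonzero regular $H$-module, receives nonzero maps from infinitely many $U_k$.

For large $k$ we have $\pd_AU_k\le1$ and $V_l\not\le U_{k-1}$. So all maps from $U_k$ to a shift of $V_l$ by a nonzero integer vanish. Therefore each $V_l$, including $V_0=V$, lies in $\cC_1$ or is a regular $H$-module. Hence $V_l$ is a preinjective $H$-module for large $l$. If $V$ were regular, it would map nontrivially to infinitely many $V_l$, contrary to \eqref{dir}. Thus $V\in\cC_1$, and dually $U\in\cC_0$.

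By the sincerity of almost all preprojective modules, $\Hom_A(U_k,V)\ne0$ and $\Hom_A(U,\tau U_k)\neq0$ for all large $k$. So $\cE$ is infinite, a contradiction.
\end{proof}

We now prove Theorem \ref{thm2}.

\smallskip
\textbf{(i) implies (ii).} If $A$ is tilted, the direct sum of the modules on a complete slice is a tilting module which is not the middle of a short chain \cite{JMS1}. Otherwise $A$ is not quasitilted, and we take the tilting module $T$ from Theorem \ref{laura}(ii). Let $X\to T\to\tau X$ be a short chain.

Suppose that $X\in\cL_A$. An indecomposable summand $T'$ of $T$ with $\Hom_A(T',\tau X)\neq0$ then lies in $\cL_A$. Since $\pd X\le1$, we get $\Ext^1_A(X,T')\neq0$, contrary to the Ext-injectivity of $T'$. Hence $X\notin\cL_A$. So $X$ has an injective predecessor and maps nontrivially to a projective summand of $T$. By Theorem \ref{laura}(i), there are only finitely many such $X$.

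\smallskip
\textbf{(ii) implies (iii).} For a tilting module $T$ there is an exact sequence $0\to A\to T'\to T''\to0$ with $T',T''\in\add T$. Thus $M=T$ satisfies (iii).

\smallskip
\textbf{(iii) implies (iv).} Let $M$ be as in (iii), and suppose that a linked class $\cK$ contains modules $X,X'$ with $\rad^\infty(X,X')\neq0$. By \cite[Lemma 2.1]{S2}, there are irreducible maps $X=X_0\to X_1\to\cdots$ and maps $X_i\to X'$ such that all compositions $X\to X_i\to X'$ are nonzero. By (F3), the modules $X_i\in\cK$ have unbounded length.

In particular $\cK$ is infinite, so it meets $\cU$ by Lemma \ref{growth}. Proposition \ref{bound}, applied to $X$, bounds $|\Hom_A(X_i,M)|$. The dual statements, applied to $X'$, bound $|\Hom_A(M,\tau X_i)|$.

By \eqref{pres}, the integer
\[|\Hom_A(X_i,N)|-|\Hom_A(N,\tau X_i)|\]
depends linearly on $[N]\in K_0(A)$. It is bounded in $i$ for every summand $N$ of $M$, hence also for $N=A$. Since $A$ embeds in $M^r$, the lengths $|\Hom_A(X_i,A)|$ are bounded. Therefore the lengths $|\tau X_i|$ are bounded, and so are the lengths $|X_i|$. This contradiction shows that $M$ satisfies (iv).

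\smallskip
\textbf{(iv) implies (i).} By Propositions \ref{tubes} and \ref{finite}, the set $\Omega$ is finite. It contains every path from an injective to a projective module. By Theorem \ref{laura}(i), it remains to show that if $A$ is quasitilted, then it is tilted.

Let $\cS$ be the set of modules in $\cR_A$ which are successors of a summand of $M$. It is closed under successors and contains all indecomposable injective modules. A successor of a summand of $M$ which is not in $\cS$ precedes a projective module, and so lies in $\Omega$. By (F2), the set $\Sigma=\{X\in\cS\mid\tau X\notin\cS\}$ is finite. Let $N$ be the direct sum of its modules.

Suppose that $X\to N\to\tau X$ is a short chain. Then $\tau X\in\cS$, so $\id\tau X\le1$ and $\Hom_A(X,A)=0$. A nonzero map $X\to N'$ with $N'\in\Sigma$ therefore induces a nonzero map $\tau X\to\tau N'$. This gives $\tau N'\in\cS$, a contradiction.

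To see that $N$ is sincere, let $P$ be indecomposable projective. Choose a nonzero map $P\to Y$, where $Y$ is an indecomposable summand of $M$. If $Y\notin\cS$, prolong this map as in (F3). Since $\Omega$ is finite, the chain enters $\cS$, and its first module in $\cS$ lies in $\Sigma$. If $Y\in\cS\setminus\Sigma$, lift the map through the almost split sequence ending at $Y$. This gives an irreducible map $Y'\to Y$, with $Y'\in\cS\cap\Omega$, and a nonzero composition $P\to Y'\to Y$. By the Harada-Sai lemma, repeating this step leads to a module in $\Sigma$. In every case $\Hom_A(P,N)\neq0$.

Thus $N$ is a sincere module in $\mod A$ which is not the middle of a short chain, and $A$ is tilted by \cite[Theorem 1]{JMS1}. \qed

\end{document}
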